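\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\widetilde{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ecc}{\mathrm{ecc}}

\title{Real-weighted Eccentricities in Bounded VC-dimension Graphs:\\ Faster Algorithms and the Necessity of Separators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute all eccentricities of a real-weighted digraph with generalized distance VC-dimension $d$ and $O(n^\beta)$-sized balanced separators in $\OO(n^{2-(1-\beta)/(d-c)})$ expected time, where $c=\min\{\beta/3,(d-2)/(2d+1)\}$. This improves the $\OO(n^{2-(1-\beta)/d})$ bound of [Zheng; 2026] for every $0<\beta<1$ and $d\ge3$. If the reversed graph has dimension at most $d$ as well, we also obtain $\OO(n^{1+(d+1)\beta})$ time.

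Unweighted graphs admit truly subquadratic algorithms without any separator assumption. We show that weighted digraphs do not, unless satisfiability of branching programs can be decided exponentially faster than by exhaustive search. Under this hypothesis, $n^{2\beta-o(1)}$ time is necessary for every $1/2<\beta\le1$, already when $d$ is an absolute constant.
\end{abstract}

\section{Introduction}

\begin{table}[t]
\centering
\begin{tabular}{llcl}
\toprule
\textbf{Separators} & \textbf{Runtime} & \textbf{Weighted?} & \\
\midrule
$O(n^\beta)$ & $\OO(n^{2-(1-\beta)/2^{O(d)}})$ & N & \cite{DHV}\\
 & $\OO(n^{2-(1-\beta)/d})$ & Y & \cite{Zheng}\\
 & $\OO(n^{2-(1-\beta)/(d-c)})$ & Y & Theorem~\ref{thm:main}\\
 & $\OO(n^{1+(d+1)\beta})$ & Y & Theorem~\ref{thm:tw}\\
 & no $O(n^{2\beta-\varepsilon})$ & Y & Theorem~\ref{thm:lb}\\
\midrule
not assumed & $\OO(n^{2-1/(2d)})$ & N & \cite{Chan}\\
 & no $O(n^{2-\varepsilon})$ & Y & Theorem~\ref{thm:lb}\\
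\bottomrule
\end{tabular}
\caption{All eccentricities in sparse graphs of generalized distance VC-dimension $d$. Theorem~\ref{thm:tw} needs the dimension bound in both edge directions. The lower bounds are conditional and hold once $d$ exceeds an absolute constant.}
\label{tab}
\end{table}

The eccentricities of a sparse weighted graph, and hence its diameter, can be found with $n$ shortest path computations in $\OO(n^2)$ time.\footnote{$\OO(\cdot)$ hides polylogarithmic factors. The parameters $d$ and $\beta$ are constants.} A polynomial improvement for all sparse graphs would give one for Orthogonal Vectors~\cite{RV}, so attention has turned to structured graphs. Range searching handles bounded treewidth~\cite{CK,BHM}, and Voronoi diagrams handle planar graphs~\cite{Cabello}.

VC-dimension applies to a wider range of graphs. Ducoffe, Habib, and Viennot~\cite{DHV} combined it with sublinear separators, and later work developed the method for minor-free digraphs~\cite{LW,KZ}. Chan, Chang, Gao, Kisfaludi-Bak, Le, and Zheng~\cite{Chan} removed the need for separators in unweighted graphs. Zheng~\cite{Zheng} kept the separators and allowed real weights, obtaining $\OO(n^{2-(1-\beta)/d})$ time. To our knowledge this is the best bound for that class of graphs. He left open whether the two extensions can be combined. This leads to our question: \textit{How fast can real-weighted eccentricities be computed under bounded VC-dimension, and are separators needed at all?}

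\subsection{Our Contribution}

We first improve the exponent of~\cite{Zheng} under the same hypotheses. Table~\ref{tab} compares the bounds.

\begin{theorem}\label{thm:main}
Let $0<\beta<1$ and $d\ge2$, and put $c=\min\{\beta/3,(d-2)/(2d+1)\}$. Let $\cG_\beta$ be a monotone class with $O(n^\beta)$-sized balanced separators. A Las Vegas algorithm computes all eccentricities of a real-weighted digraph $G\in\cG_\beta$ of generalized distance VC-dimension at most $d$ in $\OO(n^{2-(1-\beta)/(d-c)})$ expected time.
\end{theorem}

When the separators are small, a much larger improvement is possible.

\begin{theorem}\label{thm:tw}
Suppose that a real-weighted digraph $G$ and its reverse have generalized distance VC-dimension at most $d$, where $d\ge2$. Given a tree decomposition of width $k$, all eccentricities and the Wiener index can be computed in $\OO(nk^{d+1})$ time. For $G\in\cG_\beta$ this gives $\OO(n^{1+(d+1)\beta})$ expected time.
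\end{theorem}

This beats~\cite{Zheng} for $\beta<(d-1)/(d^2+d-1)$, and the exponent tends to $1$ as $\beta\to0$.

The statement one would most like is a truly subquadratic algorithm for every fixed $d$ with no separator assumption. We rule it out conditionally.

\begin{theorem}\label{thm:lb}
There is an absolute constant $d_0$ such that for every $1/2<\beta\le1$, some monotone class $\cG_\beta$ with $O(n)$ edges and $O(n^\beta)$-sized balanced separators has the following property. Suppose a randomized algorithm computes all eccentricities in $O(n^{2\beta-\varepsilon})$ time for strongly connected digraphs in $\cG_\beta$ with generalized distance VC-dimension at most $d_0$ and positive integer weights of $O(\log n)$ bits. Then satisfiability of branching programs with $\nu$ variables and size $2^{o(\nu)}$ can be decided in $O(2^{(1-\varepsilon/4)\nu})$ randomized time.
\end{theorem}

The case $\beta=1$ is the case without separators. If no such satisfiability algorithm exists, then for fixed $d\ge d_0$ the best saving in the exponent is $\Theta(1-\beta)$ as $\beta\to1$.

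Branching program satisfiability was proposed as a source of hardness by Abboud, Hansen, Vassilevska Williams, and Williams~\cite{AHVW}. It includes satisfiability of arbitrary formulas of subexponential size. We do not assume SETH, since subexponential algorithms for $k$-SAT have recently been announced (see the account in~\cite{AASW}). The closest lower bounds we know are those of Abboud, Akmal, Safier, and Wallheimer~\cite{AASW}. They concern APSP, triangle detection, and online matrix-vector multiplication, and limit the saving to $O(1/d)$. In Theorem~\ref{thm:lb} with $\beta=1$, a fixed dimension gives no polynomial saving at all.

\section{Preliminaries}

Input graphs $G=(V,E)$ are strongly connected and have positive weights. We write $\dist(u,v)$ for the distance from $u$ to $v$, and $\ecc(u)=\max_v\dist(u,v)$. The Wiener index is the sum of all distances.

\paragraph*{VC-dimension.}
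A family of sets \emph{shatters} $Y$ if every subset of $Y$ is the intersection of $Y$ with a member of the family. Its \emph{VC-dimension} is the largest size of a shattered set. By the Sauer--Shelah lemma, a family of dimension $d$ has $O(j^d)$ distinct intersections with a set of size $j$. The dual family has dimension less than $2^{d+1}$. The \emph{generalized distance VC-dimension} of $G$~\cite{KZ,Chan} is the VC-dimension of the sets
\[
M^\rho[u]=\{(v,t)\in V\times\R : \dist(u,v)\le t+\rho\},\qquad u\in V,\ \rho\in\R .
\]

\paragraph*{Divisions.}
A class is \emph{monotone} if it is closed under subgraphs. Removing a \emph{balanced separator} leaves components of at most $2n/3$ vertices. For $\beta<1$, graphs in $\cG_\beta$ have $O(n)$ edges, and a balanced separator of size $\OO(n^\beta)$ can be found in $n^{1+o(1)}$ time. Recursion gives Frederickson's $r$-divisions; see~\cite[Section 4.1]{Zheng} for these facts. We use the following form, in which small pieces have been merged.

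\begin{lemma}\label{lem:div}
For $G\in\cG_\beta$, in $n^{1+o(1)}$ expected time one can find $Z\subseteq V$ and a partition of $V\setminus Z$ into $O(n/r)$ pieces of size at most $r$, with no edges between different pieces. If $\partial P\subseteq Z$ denotes the neighbors of the piece $P$, then $|Z|+\sum_P|\partial P|=\OO(n/r^{1-\beta})$.
\end{lemma}

\paragraph*{Sampling.}
Suppose each vertex defines a subset of a multiset $\Omega$, and draw $j$ independent uniform elements of $\Omega$. A union bound over pairs of vertices gives the following \emph{sampling bound}: with high probability, any two of these subsets that agree on the sample differ in $O(|\Omega|\log n/j)$ elements.

\section{Anchors and Pivots}

The algorithms of~\cite{DHV,Zheng} order the vertices so that a family of distance tests changes slowly along the order. We use tests of smaller dimension. They leave a few candidates for the farthest vertex, which we then examine in groups.

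\paragraph*{Anchored balls.}
Measuring distances relative to a reference vertex is familiar from~\cite{LP,LW}. It saves one dimension.

\begin{lemma}\label{lem:anchor}
If $G$ has generalized distance VC-dimension at most $d$, then for every $a\in V$ the family $\{M^{\dist(u,a)}[u]:u\in V\}$ has VC-dimension at most $d-1$.
\end{lemma}
\begin{proof}
Let $Y$ be a finite shattered set. For small $\eta>0$, increasing every radius by $\eta$ changes no intersection with $Y$. The element $(a,-\eta)$ lies in none of the original balls and in all of the enlarged ones. So generalized balls shatter $Y\cup\{(a,-\eta)\}$.
\end{proof}

The next lemma is a sampled low crossing order, in the tradition of~\cite{CW,DKP,Chan}.

\begin{lemma}\label{lem:order}
Let $qr^{d-1}=O(n)$. Assign to each vertex $u$ an anchor $a(u)$ from a set of $q$ vertices, and let $M_u=M^{\dist(u,a(u))}[u]$. Let $\Omega$ be a multiset in $V\times\R$. In $\OO(n(q+r))$ time we can order $V$ as $u_1,\dots,u_n$ so that with high probability
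\[
\textstyle\sum_i|\Omega\cap(M_{u_i}\triangle M_{u_{i+1}})|=\OO(n|\Omega|/r).
\]
\end{lemma}
\begin{proof}
Draw $r$ elements of $\Omega$, and run Dijkstra's algorithm to their vertices and to the anchors. Sort $V$ lexicographically by anchor and then by the $r$ membership bits.

By Lemma~\ref{lem:anchor}, only $O(qj^{d-1})$ consecutive pairs differ in the anchor or in one of the first $2j$ bits. By the sampling bound, a pair that agrees on the first $j$ bits contributes $\OO(|\Omega|/j)$. Summing over powers of two $j\le r$ gives $\OO(|\Omega|(qr^{d-2}+n/r))$.
\end{proof}

\paragraph*{Testing a group.}
Fix a set $P$ of at most $r$ vertices, a set of $b\ge g^3$ vertices called \emph{hubs}, and a radius $\ell_u$ for each $u\in V$. Distances to and from the hubs are known. A hub $s$ \emph{covers} $v$ for $u$ if $\dist(u,s)+\dist(s,v)\le\ell_u$. Testing $g$ vertices directly takes $gb$ time. We remove the factor $g$. As in the oracle of~\cite{KZ}, we store sets of hubs, but approximate sets suffice here.

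\begin{lemma}\label{lem:group}
Consider queries $(u,Q)$ where $Q\subseteq P$ has at most $g$ vertices and comes with a search tree ordered by $\dist(s,\cdot)$ for each hub $s$. We can report the vertices of $Q$ that no hub covers for $u$ in $\OO(b)$ time per query, plus $\OO(r^2g^{2d}b)$ time overall. The answers are always correct, and the time bound holds with high probability.
\end{lemma}
\begin{proof}
Let $C(u,v)$ be the set of hubs covering $v$ for $u$. Sample $\Theta(g^2\log n)$ hubs once, and call the intersection of $C(u,v)$ with the sample its \emph{signature}. For fixed $v$, we have $s\in C(u,v)$ exactly when $(s,-\dist(s,v))\in M^{\ell_u}[u]$. So $v$ has $\OO(g^{2d})$ signatures.

When a signature of $v$ first occurs, store the full set $C$ that produced it. Also store, for each $v'\in P$, the list of hubs $s\in C$ with $\dist(s,v')\le\dist(s,v)$. This takes $O(rb)$ time per vertex and signature.

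For a query, compute the signature of each $v\in Q$ in $\OO(g^3)$ total time, and let $C_v$ be the stored set. By the sampling bound, $|C_v\triangle C(u,v)|\le b/g^2$. Then do the following.
\begin{enumerate}
\item For each hub $s$, find the last vertex $v$ in its search tree that it covers, if any. Call $v$ the \emph{pivot} of $s$. If $s\notin C_v$, test $s$ against all of $Q$.
\item For each pair $v,v'\in Q$, including $v=v'$, scan the list stored with $C_v$ for $v'$ until a hub covering $v'$ is found or the list ends.
\end{enumerate}
Suppose $s$ covers $v'$ and has pivot $v$. Then either step 1 tests $s$, or $s$ is on the list for $(v,v')$. So every covered vertex is detected.

Step 1 tests at most $g\cdot b/g^2$ hubs, at cost $g$ each. A hub that fails in step 2 lies in $C_v\setminus C(u,v)$, so each of the $g^2$ scans has length at most $1+b/g^2$.
\end{proof}

\section{Eccentricity Algorithm}

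\subsection{Graphs with Sublinear Separators}

We prove Theorem~\ref{thm:main}. Ignoring rounding, set
\[
r=n^{1/(d-c)},\qquad g=r^c,\qquad q=r/g,\qquad B=n/r^{1-\beta}.
\]
The choice of $c$ gives $qr^{d-1}=n$, $g^3\le r^\beta$, and $r^2g^{2d}\le n$. In particular $r\le B$. The target running time is $\OO(nB)$.

\paragraph*{Algorithm.}
\begin{enumerate}
\item Apply Lemma~\ref{lem:div}. The hubs of a piece $P$ are $\partial P$, padded with arbitrary vertices so that their number $b_P$ is at least $r^\beta$. Then $\sum_Pb_P=\OO(B)$. Compute distances to and from $Z$ and all hubs.
\item For each piece $P$ and $u\in P$, compute the distances from $u$ to $P$. To do so, run Dijkstra's algorithm in $G[P\cup\partial P]$, starting with the known distances at $\partial P$.
\item Let $\Pi$ be the set of pairs $(v,s)$ where $s$ is a hub of the piece containing $v$. Draw $r$ independent uniform pairs $(v_i,s_i)$ from $\Pi$. For all $u$, compute
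\[
\rho_u=\max_{i\le q}\dist(u,v_i),\qquad \ell_u=\max_{i\le r}\dist(u,v_i).
\]
The anchor of $u$ is a vertex attaining the first maximum.
\item Apply Lemma~\ref{lem:order}, where $\Omega$ contains $(s,-\dist(s,v))$ and $(v,0)$ for each $(v,s)\in\Pi$.
\item For each piece $P$, go through the vertices $u\notin P$ in this order.
\begin{enumerate}
\item Maintain $A_u=\{v\in P:\dist(u,v)>\rho_u\}$, divided into $\lceil|A_u|/g\rceil$ groups of size at most $g$.
\item Apply Lemma~\ref{lem:group} to each group. Compute $\dist(u,v)$ for each reported $v$ by trying all hubs.
\end{enumerate}
\item For each $u$, output the largest distance from $u$ that was computed.
\end{enumerate}

\paragraph*{Correctness.}
For $u\notin P$ and $v\in P$, the distance $\dist(u,v)$ is the minimum of $\dist(u,s)+\dist(s,v)$ over the hubs of $P$. Since $\rho_u\le\ell_u$, step 5 finds all such $v$ with $\dist(u,v)>\ell_u$. Steps 1 and 2 handle the remaining vertices, and $\ell_u$ is itself a distance from $u$.

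\paragraph*{Runtime.}
Steps 1--4 take $\OO(nB)$ time. Since $|\Pi|=\OO(rB)$, there are $\OO(nB)$ membership changes in $\Omega$ along the order. Skipping the vertices of $P$ does not increase the number of changes.

For step 5(a), each hub $s$ keeps $P$ sorted by $\dist(s,\cdot)$, with a pointer at the threshold $\rho_u-\dist(u,s)$. Each vertex counts the hubs whose threshold it meets, and belongs to $A_u$ when this count is zero. Initialization takes $\OO(rb_P)$ time. Moving to the next $u$ takes $O(b_P)$ time, plus constant time per changed element $(s,-\dist(s,v))$.

After updating the counts, we update $A_u$. Store it in an array, fill a deleted position with the last entry, and let the groups be blocks of $g$ consecutive entries. A vertex $v$ entering or leaving $A_u$ causes $O(b_P)$ search tree updates. We charge them to the $b_P$ copies of $(v,0)$ in $\Omega$.

For step 5(b) we use the usual random sampling argument~\cite{CS}. Fix $u$. A uniform pair of $\Pi$ has its first vertex strictly farther from $u$ than all of $v_1,\dots,v_j$ with probability at most $1/(j+1)$. Hence the expected sum of $|A_u|b_P$ over all pieces is at most $|\Pi|/q$. The queries for $u$ therefore take $\OO(B+|\Pi|/(qg))=\OO(B)$ expected time. In the same way, evaluating the reported vertices takes $O(|\Pi|/r)=\OO(B)$ expected time. The overall term of Lemma~\ref{lem:group} sums to $\OO(r^2g^{2d}B)=\OO(nB)$.

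The worst-case time is polynomial, so the low probability failures do not affect the expectation. The total is $\OO(nB)=\OO(n^{2-(1-\beta)/(d-c)})$, which proves Theorem~\ref{thm:main}.

\subsection{Variation: Small Treewidth}

We use the reduction to range searching of Cabello and Knauer~\cite{CK} and Bentley's divide and conquer~\cite{Bentley}. The new point is that bounded dimension leaves few nonempty recursive calls.

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
Choose a bag $Z$ that separates the other vertices into sets $U,W$ of size at most $2n/3$. Compute distances to and from $Z$ in $\OO(nk^2)$ time, and join all pairs in $Z$ by edges of the correct length. Recurse on $U\cup Z$ and $W\cup Z$, using Floyd--Warshall on instances with at most $12(k+1)$ vertices. This preserves distances and width. There are $O(\log n)$ recursion levels, each of total size $O(n)$. Pairs inside $Z$ are counted twice, which we correct directly. It remains to handle $U\times W$; the pairs in $W\times U$ are symmetric.

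Order $Z$ and fix $y\in Z$. It is the first vertex of $Z$ that minimizes $\dist(u,y)+\dist(y,w)$ exactly when
\[
\dist(u,y)-\dist(u,s)\le\dist(s,w)-\dist(y,w)\qquad\text{for all }s\in Z,
\]
with strict inequality for $s$ before $y$. In each coordinate $s$, replace values by their ranks, giving equal values equal ranks. Append a bit, constant on $U$ and opposite on $W$, that decides ties as required.

Now compare $U$ with $W$ bit by bit, from the most significant. Split both sets by the current bit. The combinations $(0,0)$ and $(1,1)$ proceed to the next bit, and $(0,1)$ proceeds to the next coordinate. Discard calls with an empty side. The calls that pass all coordinates partition the pairs assigned to $y$ into products $U'\times W'$. Maxima and sums of $\dist(u,y)+\dist(y,w)$ over such a product take $O(|U'|+|W'|)$ time.

Fix $w$. The sequence of calls containing both $u$ and $w$ has length $O(k\log n)$. It is determined by comparing the ranks of $u$ with the ends of the $O(k\log n)$ dyadic intervals containing the ranks of $w$. By Lemma~\ref{lem:anchor} with anchor $y$, there are $\OO(k^{d-1})$ such sequences. So $w$ occurs in $\OO(k^d)$ calls. The reversed graph gives the same bound for each $u$. Summing over $y$ gives $\OO(nk^{d+1})$.

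For $G\in\cG_\beta$, recursive separators give a tree decomposition of width $\OO(n^\beta)$.
\end{proof}

\section{Separators Are Necessary}

We now prove Theorem~\ref{thm:lb}. An assignment is encoded by $k$ lines. A source vertex fixes their slopes, a shortest path chooses their intercepts, and squared step lengths keep the path straight. A vertex stores only one point of each line, so the size of the graph is about the square root of the number of assignments. Most of the work lies in making the VC-dimension independent of $k$.

Grids with squared step lengths appear in the lower bounds of Kosowski, Uzna\'nski, and Viennot~\cite{KUV}. Our interleaving of the coordinates, and the weights that couple them, are inspired by the parametric shortest path constructions of Carstensen~\cite{Car} and Mulmuley and Shah~\cite{MS}.

\subsection{The Construction}

Fix a constant $k$ and a branching program of size $2^{o(\nu)}$. We may assume that $2k$ divides $\nu$, that the program is layered with one variable read per layer, and that every variable is read. Write an assignment as integers $v_1,p_1,\dots,v_k,p_k$ in $[0,K_0)$, where $K_0=2^{\nu/(2k)}$.

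\paragraph*{A machine that reads lines.}
Consider a machine with $z$ ternary memory cells that runs for $S\ge6$ steps. At step $s$ it is shown nonnegative integers $x_1,\dots,x_k$. Depending on these, on $s$, and on its memory, it either rejects or overwrites cell $s\bmod z$. A \emph{trajectory} is an input sequence $x_i=v_i+2^{i-1}sp_i$, for arbitrary integers $v_i,p_i$.

\begin{lemma}\label{lem:machine}
There is such a machine with $S=K_0^{o(1)}$ and $3^z=K_0^{2+o(1)}$, whose transitions take $K_0^{o(1)}$ time to compute, with the following behavior. On the trajectory of a satisfying assignment, it goes from zero memory to zero memory without rejecting. On any other trajectory it rejects during steps $3,\dots,S-2$, whatever its memory was before step $3$.
\end{lemma}
\begin{proof}
The first three steps write zeros, and step 3 rejects unless the memory is zero. The machine then simulates the program one layer at a time.

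To read a variable in $(v_i,p_i)$, it records ternary digit $e$ of $x_i$ in two consecutive steps, for each $e=0,\dots,\lceil\log_3K_0\rceil-1$. Given $v_i,p_i$ modulo $3^e$, these two digits determine them modulo $3^{e+1}$, because $2^{i-1}$ is invertible modulo $3$. In two further steps, the machine rejects unless the decoded values lie in $[0,K_0)$ and predict $x_i$ exactly. It then writes the name of the next program node. We can choose $z=2\log_3K_0+o(\nu)$ so that the old node and the recorded digits survive this round.

At the end, the machine rejects if the program does, and then clears its memory.
\end{proof}

Call a machine \emph{rejecting} if it rejects every trajectory during steps $3,\dots,S-2$, from any memory. If there is no satisfying assignment, our machine is rejecting. If there is exactly one, it becomes rejecting after we change a single transition of step 3.

\paragraph*{Layers.}
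Start with the word $0^S$. For $i=1,\dots,k$ in turn, insert the letter $i$ at both ends and between every two adjacent letters. The graph $H$ has a layer of vertices at each gap and at each end of the final word. Each letter joins its two adjacent layers, by edges directed from left to right. We call its value the \emph{level} of the letter and of these edges.

There are $h_i=2^{i-1}(S+1)$ letters of level $i\ge1$. They cut the layers into \emph{level-$i$ slabs}, numbered $0,\dots,h_i$. Slabs $0$ and $h_i$ contain no letter of lower level, and every other slab contains exactly one. The $s$th letter of level $0$, called \emph{step $s$}, lies in slab $2^{i-1}s$. Let $\tau_i(u)$ be the slab containing the vertex $u$.

Put $h=h_k$, $K=hK_0$, and $M=h^3$. Take an alphabet consisting of the \emph{solid} symbols $0,\dots,K-1$ and, separately, a \emph{ghost} symbol for every number in $\frac1M\Z\cap[-2hK,2hK]$. A layer has one vertex for each tuple $(x_0,x_1,\dots,x_k)$. Here $x_1,\dots,x_k$ are symbols, and $x_0$ consists of a memory content and a binary \emph{flag}.

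A letter of level $i\ge1$ has all edges that change at most $x_i$. Step $s$ has all edges that change at most the flag and cell $s\bmod z$. Thus $H$ has $K_0^{k+3+o(1)}$ edges.

Read $(x_{i-1},\dots,x_0)$ as a mixed-radix integer, with the flag and the cells as the least significant digits. Define $\mu_i(u)$ to be this integer after zeroing the digits that can be changed by the lower-level letter in slab $\tau_i(u)$. Then $\mu_i$ is constant along every edge inside a level-$i$ slab. The \emph{point} of $u$ at level $i$ is $(\tau_i(u),x_i(u))$, and its \emph{key} is this point together with $\mu_i(u)$.

\paragraph*{Lines and tracks.}
Fix a level $i\ge1$. The \emph{cost} of moving from $(\tau-1,x)$ to $(\tau,x')$ is
\[
e_1(x,x')=2xx'+(h_i-2)x^2,\qquad e_{h_i}(x,x')=-2xx',\qquad e_\tau(x,x')=(x'-x)^2\ \text{ otherwise}.
\]
Let $b(y,y')$ be the least cost of a sequence of symbols from a point $y$ to a later point $y'$, and let $b(y,y)=0$. Note that $M^2b$ is an integer.

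The \emph{line} $(v,p)\in\R^2$ consists of $(0,p)$, $(h_i,p)$, and $(\tau,v+\tau p)$ for $0<\tau<h_i$. Two points in different slabs lie on exactly one line, unless the slabs are $0$ and $h_i$. A \emph{track} is a maximal run of at least two consecutive solid points of a line. On lines that contain a track, $\Lambda(v,p)=v+3hKp+5hK^2$ is positive, integral, and injective.

Let $y,y'$ be solid points on a line of slope $p$, and let $b^*(y,y')$ be the cost along the line. Expanding squares shows that any real sequence from $y$ to $y'$ costs $b^*(y,y')+\sum(x_\tau-x_{\tau-1}-p)^2$, where the sum is over its moves with $1<\tau<h_i$. So the real minimizers are exactly the lines through both points. For $0<\tau<\tau'<h_i$ we have
\begin{equation}\label{eq:b}
\begin{gathered}
b^*((\tau,x),(\tau',x'))=\frac{(x'-x)^2}{\tau'-\tau},\qquad b^*((0,p),(h_i,p))=0,\\
b^*((0,p),(\tau,x))=-b^*((\tau,x),(h_i,p))=2px+(h_i-1-\tau)p^2 .
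\end{gathered}
\end{equation}
Rounding a line to ghost symbols gives
\begin{equation}\label{eq:round}
0\le b-b^*\le h^{-5},\qquad\text{and $b^*$ has denominator at most $h$.}
\end{equation}
An all-solid sequence has integer cost. Hence it attains $b(y,y')$ exactly when it follows a track.

\paragraph*{Weights.}
Choose $\gamma_1,\dots,\gamma_{S-3}$ independently and uniformly from $\{1,\dots,K^{5k}\}$. Define $c_1,\dots,c_S$ by the identity
\[
\textstyle\sum_s c_sy_s=\sum_s\gamma_s(y_s-3y_{s+1}+3y_{s+2}-y_{s+3}).
\]
This sum vanishes when $y_s$ is a polynomial in $s$ of degree at most two. With probability $1-K^{-\Omega(1)}$ the following also holds, and we assume it from now on.
\begin{itemize}
\item[(G)] Let $I\subseteq\{1,\dots,S\}$ be an interval or have at most two elements. Let $\xi,\zeta$ be affine functions that take integer values in $(-K^k,K^k)$ on $I$. If $\sum_{s\in I}c_s\xi_s\zeta_s=0$, then $\xi\zeta$ vanishes on $I$, or $I\supseteq\{3,\dots,S-2\}$.
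\end{itemize}
To see this, extend $\xi\zeta$ by zero outside $I$. There are $O(S^2K^{4k})$ such sequences. One with a nonzero third difference gives sum zero with probability at most $K^{-5k}$. Any other is a polynomial of degree at most two, so it is identically zero or has at most two zeros.

An edge of level $i\ge0$ has weight zero if some $x_{i'}$ with $i'>i$ is a ghost. The remaining edges are weighted as follows. An edge of step $s$ has weight
\[
E+10c_sX^2+\pi,\qquad\text{where } X=\textstyle\sum_{i\ge1}K^{i-1}x_i .
\]
The \emph{penalty} $\pi$ is $0$ if the tail has flag $1$, or if both flags are $0$ and the edge is a non-rejecting transition of the machine. Otherwise $\pi=1$. An edge $uu'$ of level $i\ge1$, moving from $(\tau-1,x)$ to $(\tau,x')$ along the line $\ell$, has weight
\[
T^{4i}\bigl(E+M^2e_\tau(x,x')\bigr)+
\begin{cases}
0&\text{if $x,x'$ are ghosts},\\
T^{4i-1}&\text{if exactly one is a ghost},\\
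T^{4i-2}+T^{4i-3}\Lambda(\ell)\bigl(\mu_i(u')-\mu_i(u)\bigr)&\text{if both are solid}.
\end{cases}
\]
Here $E=K^{O(k)}$ is an integer exceeding all values of $|10c_sX^2|$ and $|M^2e_\tau|$. We write $O^*(\cdot)$ to hide factors $K^{O(k)}$ that do not depend on $T$. We choose the integer $T=K^{O(k)}$ much larger than all these factors. All weights are then nonnegative integers.

\subsection{Distances in $H$}

Let $D$ denote distance in $H$. A pair $(u,w)$ is \emph{extreme at level $i$} if $\tau_i(u)=0$ and $\tau_i(w)=h_i$. It is then extreme at levels $1,\dots,i$. The pair is \emph{admissible} if $u$ reaches $w$ and, whenever it is extreme at level $i$, the two vertices agree on $x_0,\dots,x_i$. Other pairs will be dealt with by shortcuts in the final graph.

A \emph{$j$-tube} $\lambda$ is a choice of one track at each level $i>j$. A vertex lies in $\lambda$ if its points at these levels lie on the chosen tracks. For an admissible pair in $\lambda$, let $D_j^\lambda(u,w)$ be the least total weight of the edges of level at most $j$ on a path from $u$ to $w$ inside $\lambda$. For the empty $k$-tube this is $D(u,w)$. For $u$ on a level-$j$ track $\ell$, put
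\[
\phi_\ell(u)=T^{4j}\bigl(E\tau+M^2\mathrm{len}_\ell(\tau)\bigr)+T^{4j-2}\tau+T^{4j-3}\Lambda(\ell)\mu_j(u),
\]
where $\tau=\tau_j(u)$ and $\mathrm{len}_\ell(\tau)$ is the cost of $\ell$ up to slab $\tau$.

Inside a $0$-tube, the least total penalty from $u$ to $w$ is $0$ if $u$ has flag $1$, or if both flags are $0$ and the machine runs from $u$ to $w$ without rejecting. Otherwise it is $1$, since a path can raise the flag on its first step.

An \emph{end edge} at level $j$ of a path from $u$ to $w$ is an edge of lower level in the level-$j$ slab of an endpoint whose symbol $x_j$ is solid. There is at most one at each end. Let $J_j^\lambda(u,w)$ be the least total weight of the end edges, over paths inside $\lambda$.

\begin{lemma}\label{lem:rec}
Let $(u,w)$ be admissible and lie in a $j$-tube $\lambda$, where $j\ge1$. Let $\bar u,\bar w$ be their level-$j$ points.
\begin{enumerate}
\item[(a)] If these lie on a common track, then $D_j^\lambda(u,w)$ is the minimum of
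\[
\phi_\ell(w)-\phi_\ell(u)+D_{j-1}^{\lambda,\ell}(u,w)
\]
over the common tracks $\ell$. For a rejecting machine, all common tracks give the same value.
\item[(b)] Otherwise, if $\sigma$ of the two points are solid, then
\[
D_j^\lambda(u,w)=T^{4j}\bigl(E(\tau_j(w)-\tau_j(u))+M^2b(\bar u,\bar w)\bigr)+\sigma T^{4j-1}+J_j^\lambda(u,w).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The sequence of symbols $x_j$ can be chosen independently of the lower coordinates. A shortest path first minimizes its cost, and then the number of changes between solid and ghost. In case (a) it therefore follows a track, and the differences of $\mu_j$ telescope. In case (b) it contains a ghost. Turning all its intermediate symbols into ghosts does not increase its weight, and leaves exactly the stated terms.

There are several common tracks only if $\bar u=\bar w$, when the choice is irrelevant, or if the pair is extreme. For an extreme admissible pair, $\mu_j(u)=\mu_j(w)$, so $\phi_\ell(w)-\phi_\ell(u)$ does not depend on $\ell$. There are also no end edges. The same holds at all lower positive levels. If the recursion reaches level $0$, then $X$ is affine in $s$ over all steps, so the terms $c_sX^2$ cancel. For a rejecting machine the least penalty then depends only on the flag of $u$.
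\end{proof}

\subsection{Tame Matrices}

A \emph{pattern} of a matrix $F$ is a $0/1$ matrix $[F(u,w)\le\alpha_u+\alpha'_w]$ with real thresholds, where rows and columns of $F$ may be repeated. The generalized distance VC-dimension is the largest VC-dimension of a pattern of the distance matrix. Call a family of matrices \emph{tame} if the VC-dimension of its patterns is bounded by an absolute constant, in particular independently of $k$. Call a family of relations tame if its VC-dimension is so bounded.

We use some standard facts. Relations $f(u)=f'(w)$ and $f(u)\le f'(w)$ are tame, as are Boolean combinations of boundedly many tame relations. Matrices of bounded rank are tame. This includes the \emph{additive} matrices $f(u)+f'(w)$. Tameness is preserved by transposing, adding an additive matrix, setting entries outside a tame relation to $\infty$, and taking the minimum of boundedly many matrices. Finally, $F(f(u)+f'(w))$ is tame for concave $F$, since the difference of two rows is monotone in $f'(w)$.

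A family that is not tame has every $0/1$ matrix as a pattern. In particular it has a \emph{Ramsey pattern}: an $N\times N$ pattern with no constant $t\times t$ submatrix, where $t=\lceil3\log_2N\rceil$. A random matrix has this property. We take $N$ sufficiently large and derive a contradiction.

A subpattern is \emph{large} if it has $N^{\Omega(1)}$ rows and columns, with an absolute constant in the exponent. Below, ``we may assume'' means passing to a large subpattern. The following moves can be used a bounded number of times.
\begin{enumerate}
\item[(M1)] \emph{We may assume that a tame relation is constant} (compare~\cite{EHP}). If it has dimension $d'$ on $N'$ rows and columns, keep $N'^{1/(d'+1)}$ columns. By Sauer--Shelah, $\Omega(N'^{1/(d'+1)})$ rows agree on them. Keep these rows and the columns with the majority value.
\item[(M2)] \emph{We may assume that a function of the row, or of the column, is constant or injective.} This is the pigeonhole principle. A function with boundedly many values becomes constant.
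\item[(M3)] \emph{If the matrix is $aF+F'$ with $F$ integral and tame and $|F'|\le a/5$, we may assume that $F$ is additive.} Apply (M1) to the two relations $aF\le\alpha_u+\alpha'_w\pm a/5$. Since the pattern is not constant, $|aF-\alpha_u-\alpha'_w|\le a/5$ throughout. Every \emph{mixed difference} $F(u,w)+F(u',w')-F(u,w')-F(u',w)$ is then an integer of absolute value at most $4/5$.
\end{enumerate}
By (M1), we have a contradiction as soon as the matrix is tame on a large subpattern.

We also use the van Kampen--Flores (or Hanani--Tutte) theorem: every continuous map of $K_5$ or $K_{3,3}$ to the plane sends two vertex-disjoint edges to intersecting curves.

\subsection{Bounding the Dimension}

Throughout this subsection the machine is rejecting, and all row-column pairs of a subpattern are admissible. We show that a Ramsey pattern lies almost entirely in a $j$-tube for every $j$, which is impossible for $j=0$. The first lemma analyzes one level.

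\begin{lemma}\label{lem:level}
Consider a large subpattern with matrix $D_j^\lambda(u,w)$, where $j\ge1$ and $\lambda$ may depend on the pair. We may assume that one of the following holds at level $j$.
\begin{enumerate}
\item[(i)] No pair has a common track, and the matrix is $J_j^\lambda$ plus an additive matrix.
\item[(ii)] All rows and columns lie on one track.
\item[(iii)] All rows have the same key.
\item[(iv)] All columns have the same key, and every pair has a unique common track.
\end{enumerate}
\end{lemma}
\begin{proof}
If all pairs lie in one slab, or all are extreme, admissibility gives (iii). By (M1) we may assume that no pair is of either kind.

We claim that $b$ is tame. Draw sequences of points as polygonal curves, negating the coordinate $x$ in slab $0$. In these coordinates every $e_\tau$ is $-2xx'$ plus an additive matrix. So exchanging the tails of two intersecting curves does not increase their total cost. Suppose five columns are shattered. Join each two of them by optimal curves from a row that has ones at exactly these two. This draws $K_5$. Hence there are intersecting curves $u\to w$ and $u'\to w'$, where the pattern is $1$ at $uw,u'w'$ and $0$ at $uw',u'w$. These four threshold inequalities contradict the exchange, proving the claim.

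By Lemma~\ref{lem:rec} and (M3), we may assume that $b$ is additive. If the rows or the columns are ghosts, we have (i). So we may assume that all are solid. By~\eqref{eq:round}, each mixed difference of $b^*$ has denominator at most $h^4$ and absolute value at most $2h^{-5}$. Thus $b^*$ is additive too. Apply (M2) to the points of the rows and of the columns.

\emph{The rows share a point.} Having a common track then depends only on the column. We may assume (i), or that each $w$ determines a track $\ell_w$. In the latter case, (M3) lets us assume that $\Lambda(\ell_w)(\mu_j(w)-\mu_j(u))$ is additive. Then $\ell_w$ or $\mu_j(u)$ is constant, which gives (ii) or (iii). If the columns share a point, the same argument gives (i), (ii), or (iv).

\emph{The points are distinct on both sides.} The rows cannot all lie in slab $0$: by~\eqref{eq:b}, additivity for three values of $p$ would make the column points equal. Likewise the columns cannot all lie in slab $h_j$. So we may assume that $b^*$ is given by the first formula in~\eqref{eq:b}. For real points in increasing order of $\tau$, this formula satisfies the triangle inequality, with equality only for collinear points.

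Take three rows and three columns. Two of the segments between them, $\bar u\bar w$ and $\bar u'\bar w'$ with $u\ne u'$ and $w\ne w'$, meet in a point. Additivity forces this point to lie on $\bar u\bar w'$ and $\bar u'\bar w$ as well. So the four points are collinear.

Fix three rows. It follows that all but two columns lie on the lines they span, so a large set of columns lies on one line. Fixing three of these columns shows that all but two rows lie on that line. On one line, having a common track is an equality relation. Now (M1) gives (i) or (ii).
\end{proof}

To exclude case (i), we start with an observation about a level $o\ge1$.
\begin{itemize}
\item[($\star$)] Let $f_u(x)$ be the weight of the edge to symbol $x$ that leaves a vertex determined by $u$, through a fixed letter of level $o$. Let $f'_w(x)$ be defined likewise for edges entering a vertex determined by $w$, through another fixed letter of level $o$. Either function may instead be $0$ at one symbol and $\infty$ elsewhere. Then $\min_x(f_u(x)+f'_w(x))$ is tame.
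\end{itemize}
Indeed, treat solid and ghost $x$ separately. Since $\Lambda$ is affine in the two symbols of an edge, the weight is a quadratic polynomial in $x$. Its leading coefficient is either zero or determined by the letter, and we may assume it is constant. If one function fixes $x$, the matrix has bounded rank. Otherwise it is an additive matrix plus a concave function of the sum of the two linear coefficients.

\begin{lemma}\label{lem:ends}
For a fixed tube $\lambda$, no large subpattern has matrix $J_j^\lambda$.
\end{lemma}
\begin{proof}
At each end, we may assume that the existence of an end edge, and whether it has level $0$, are the same for all pairs. The weight of the first end edge depends only on $u$ and the new values of the coordinates it changes. The last is symmetric. So end edges of different levels are optimized independently.

End edges of level $0$ offer at most $36$ choices together. Each choice has additive weight and is feasible on a reachability relation. Reachability in $H$ is tame. Indeed, $u$ reaches a vertex $w$ in the same or a later layer exactly when they agree on all digits that no letter between them can change. Given a set of columns, consider the rows that reach its earliest member. Which other columns such a row reaches depends only on its layer, and does so monotonically. Thus three columns cannot be shattered, and the contribution of level $0$ is tame.

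Suppose the first end edge has level $o(u)\ge1$, and consider the next letter of that level. By (M1) we may assume that one of three cases holds for all pairs.
\begin{itemize}
\item It precedes $w$ and does not carry the last end edge. Then the first edge contributes a function of $u$.
\item It carries the last end edge. Then both letters are the same for all pairs, and ($\star$) applies.
\item There is no such letter before $w$. Then the new symbol must be $x_{o(u)}(w)$. Apply (M2) to the position of the letter carrying the first end edge. If it is constant, ($\star$) applies. If it is injective, discard the latest row $u^*$. Since $u^*$ reaches $w$, we have $x_{o(u)}(w)=x_{o(u)}(u^*)$, and the edge contributes a function of $u$.
\end{itemize}
Treat the last end edge symmetrically. Up to an additive matrix, we are left with at most two tame terms. If there are two, they belong to different fixed levels, and (M3) makes the higher one additive.
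\end{proof}

The next lemma excludes cases (iii) and (iv). It is the reason for the terms $c_sX^2$.

\begin{lemma}\label{lem:twins}
Consider a large subpattern with matrix $D_j^\lambda$, for a fixed $j$-tube $\lambda$. Its rows cannot all have the same key at level $j$ (if $j\ge1$), or at level $j+1$ (if $j<k$). The same holds for its columns.
\end{lemma}
\begin{proof}
We treat rows; columns are symmetric. The common slab contains at most one letter of lower level, and we may assume that all rows lie on the same side of it. At levels up to $j$, the rows differ only in what this letter can change. If there is no such letter, or it has level $0$, the matrix has at most six distinct rows and is tame. So let it have level $o\ge1$. We may assume that the symbols $x_o(u)$ are distinct.

At levels $j,\dots,o+1$ all rows have the same key. Apply Lemma~\ref{lem:rec} at these levels in turn. The cases, the tracks, and the terms split off depend only on the column. We may assume that all columns stop in case (b), possibly at different levels, or that none does.

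Suppose they stop. Only end edges of level $o$ can make the value depend on the row. We may assume that it is the same for all columns which of the first two level-$o$ letters after the rows carry end edges. An end edge at a later letter contributes a function of the column. What remains is additive or has the form ($\star$), a contradiction.

So the matrix is $D_o^{\lambda_w}$ up to column terms, where the tube $\lambda_w$ depends only on $w$. Apply Lemma~\ref{lem:level}. The rows have distinct points in one slab, so (i) or (iv) holds.

In case (iv), the level-$o$ track depends only on the row. Since the columns share a key, we may assume that they have the same $x_0$ and that no step separates them. Continue with Lemma~\ref{lem:rec} below level $o$, where the rows again have equal keys.

In both cases the matrix is now additive plus the least total weight of the level-$0$ edges of a set $I$ of steps. This set consists of all steps between $u$ and $w$, or else of those steps, at most two, that carry end edges. We may assume that $I$ is fixed. The one exception is the last end edge in case (i), whose step and value of $X$ depend only on the column; we leave it out of the sums below.

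For $s\in I$, the value of $X$ has the form $a_s(u)+a'_s(w)$, where $a_s$ comes from $x_o$. Both terms are affine in $s$ on $I$. Hence $\sum_{s\in I}c_sX^2$ has bounded rank. The least penalty is at most $2$, so by (M3) we may assume that this sum is additive. For any two rows and two columns we get
\[
\textstyle\sum_{s\in I}c_s\xi_s\zeta_s=0,\qquad \xi_s=a_s(u)-a_s(u'),\quad \zeta_s=a'_s(w)-a'_s(w').
\]
It remains to show that the least penalty is tame. If $I\supseteq\{3,\dots,S-2\}$, it depends only on the flag of $u$, because the machine is rejecting. Otherwise (G) gives $\xi\zeta=0$ on $I$.

If $|I|\ge3$, we are in case (iv). Distinct rows have distinct lines, so $\xi$ has at most one zero, and $\zeta$ vanishes identically. The penalty then depends only on the row.

If $|I|\le2$, each value of $X$ depends only on the row or only on the column. The rows share $x_0$. The columns share it too in case (iv), while in case (i) the last edge involves only the column. So the penalty is a minimum of at most $36$ additive matrices, each feasible on a set of columns. This is tame.
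\end{proof}

Applying these lemmas at all $k$ levels would shrink the pattern $k$ times. The next lemma restores its size after each level. It is the reason for the terms $\Lambda\mu_i$.

\begin{lemma}\label{lem:tube}
Let $U\times W$ be a large subpattern with matrix $D$. If a $j$-tube $\lambda$ contains a large subpattern of it, then $\lambda$ contains all but $O(t^5)$ rows of $U$ and columns of $W$. The implied constant is absolute.
\end{lemma}
\begin{proof}
We bound the number of columns outside $\lambda$; rows are symmetric. Let the tracks be $\ell_{j+1},\dots,\ell_k$, and put $\phi=\sum_i\phi_{\ell_i}$. In the tube we have $D(u,w)=\phi(w)-\phi(u)+D_j^\lambda(u,w)$, where $D_j^\lambda=O^*(T^{4j})$. As in (M3), we may assume on the subpattern inside $\lambda$ that
\begin{equation}\label{eq:tuned}
\alpha_u=-\phi(u)+\text{constant}+O^*(T^{4j}).
\end{equation}
By (M2) and Lemma~\ref{lem:twins}, we may assume that its rows have distinct keys at level $j+1$. We may also assume that no two of them agree both on $x_0,\dots,x_j$ and on the number of preceding letters of level at most $j$, since such rows are equal in $D_j^\lambda$. Let $U_1$ consist of $2t$ of these rows.

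Let $w\in W$ lie outside $\lambda$, and let $i$ be the highest level at which $w$ is not on $\ell_i$. At this level every row of $U_1$ is in an earlier slab than $w$. By admissibility, at most one of them forms an extreme pair with $w$; set it aside. For the others, Lemma~\ref{lem:rec} and~\eqref{eq:tuned} give
\[
D(u,w)-\alpha_u=\psi(u)+\text{constant}+O^*(T^{4i-4}),\qquad \psi(u)=D_i^{\lambda'}(u,w)+\phi_{\ell_i}(u),
\]
where $\lambda'=(\ell_{i+1},\dots,\ell_k)$. We determine how this quantity orders $U_1$.

First compare different level-$i$ slabs. By the triangle inequality, $b(\bar u,\bar w)+\mathrm{len}_{\ell_i}(\tau_i(u))$ is nondecreasing in $\tau_i(u)$. If $\bar w$ is solid and off the line of $\ell_i$, it is strictly increasing, by uniqueness of real minimizers and~\eqref{eq:round}. Otherwise Lemma~\ref{lem:rec}(b) applies to all these rows, and $\psi$ contains the increasing term $T^{4i-2}\tau_i(u)$. In both cases $D(u,w)-\alpha_u$ increases from slab to slab.

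Within one slab the rows share their point. So $\psi(u)$ is a constant plus $T^{4i-3}\Lambda'\mu_i(u)+O^*(T^{4i-4})$. Here $\Lambda'=\Lambda(\ell_i)$ in case (b), and $\Lambda'=\Lambda(\ell_i)-\Lambda(\ell)$ for a different line $\ell$ in case (a). Thus $\Lambda'$ is a nonzero integer.

If the lower-level letter of this slab has level at most $j$, then $\mu_i$ differs from $\mu_{j+1}$ by a constant on its rows. Otherwise it differs by a constant from the integer $(x_j,\dots,x_0)$. Either way, the values are distinct by the choice of $U_1$. So the rows of the slab are ordered by one of two fixed orders, or its reverse. These two orders do not depend on $i$.

The column $w$ of the pattern on $U_1$ is therefore specified by two cuts in the order of layers, one of four orders on the rows between the cuts, a cut in that order, and the row set aside with its entry. This leaves $O(t^4)$ possibilities. No possibility occurs for $t$ columns, since $t$ equal columns on $2t$ rows contain a constant $t\times t$ submatrix.
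\end{proof}

\begin{lemma}\label{lem:tame}
For rejecting machines, the matrix that equals $D$ on admissible pairs and $\infty$ elsewhere is tame.
\end{lemma}
\begin{proof}
Order the tuples $(x_0,\dots,x_k)$ lexicographically. If $\tau_1(u)=0$, take the largest $i$ with $\tau_i(u)=0$, and let $I^-(u)$ be the interval of tuples that agree with $u$ on $x_0,\dots,x_i$. Define $I^+(w)$ in the same way from the last slabs. A reachable pair is inadmissible exactly when both intervals exist and are disjoint. Reachability is tame by the proof of Lemma~\ref{lem:ends}, so admissibility is tame. Hence a Ramsey pattern has a large admissible subpattern $U\times W$.

We claim that for each $j=k,\dots,0$, some $j$-tube contains half of $U$ and half of $W$. This is trivial for $j=k$. Given such a tube with $j\ge1$, the matrix on it is $D_j^\lambda$ plus an additive matrix. Apply Lemma~\ref{lem:level}. Lemmas~\ref{lem:ends} and~\ref{lem:twins} leave only case (ii), so a $(j-1)$-tube contains a large subpattern. Lemma~\ref{lem:tube} proves the claim for $j-1$. Each round starts from half of the same sets $U$ and $W$, so the required size of $N$ does not depend on $k$.

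In a $0$-tube, the matrix is additive plus the least penalty. The penalty is determined by the flags and by whether the machine runs from $u$ to $w$. The machine is deterministic and its input is fixed, so this is an ancestor relation in a forest. It is tame, a contradiction.
\end{proof}

\subsection{The Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
For $p\in\{0,\dots,K_0-1\}^k$, let $a_p$ and $a'_p$ be the vertices of the first and last layer with solid symbols $p$, zero memory, and flag $0$. Each line $(v_i,p_i)$ with integer $0\le v_i<K_0$ is a track through all slabs. Lemmas~\ref{lem:machine} and~\ref{lem:rec}(a) give
\[
D(a_p,a'_p)=SE+\sum_{i=1}^kh_i(T^{4i}E+T^{4i-2})+
\begin{cases}0&\text{if $p$ extends to a satisfying assignment},\\1&\text{otherwise.}\end{cases}
\]

\paragraph*{From distances to eccentricities.}
Add two directed paths, each with one vertex per tuple, one increasing and one decreasing. Join $u$ to the tuple just after $I^-(u)$ on the first path, and to the tuple just before it on the second, whenever these exist. Join the first tuple of $I^+(w)$ on the first path, and its last tuple on the second path, to $w$. All these edges have weight zero.

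The new paths connect $u$ to $w$ exactly when $I^-(u)$ and $I^+(w)$ are disjoint. Along edges of $H$, the intervals $I^-$ grow and the intervals $I^+$ shrink. So no other pair of $H$ gains a route.

The graph is still acyclic. Choose an integer height that is constant on each layer and increases along every edge, and add the height difference to each weight. This makes the weights positive and changes the distance matrix additively.

Let $L$ exceed every path length by at least $2$. Give each vertex of the last layer a new out-neighbor at distance $3L$. Finally add an apex, with edges of weight $L$ from all other vertices, and to all other vertices except these new out-neighbors. The result $G$ is strongly connected. From $a_p$, the two added paths reach every vertex of the last layer except $a'_p$. Hence $\ecc(a_p)$ equals $D(a_p,a'_p)$ plus a known constant.

\paragraph*{Dimension.}
For a rejecting machine, the distance matrix of $G$ is a minimum of boundedly many tame matrices. Routes within $H$ are covered by Lemma~\ref{lem:tame}. Routes that use an added path have additive length on a relation given by one comparison. Routes through the apex have additive length. The new out-neighbors only repeat columns, up to a constant, and add diagonal entries.

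If there is exactly one satisfying assignment, then $G$ arises from the graph of a rejecting machine by lowering the weight of one edge. The shortest routes through this edge form one more additive matrix. So $G$ is tame whenever there is at most one satisfying assignment.

\paragraph*{Separators.}
The graph $G$ has $m=K_0^{k+3+o(1)}$ edges. Put $R=\lceil m^{(1-\beta)/\beta}\rceil+1$. Replace each edge of weight $\omega$ by a path with weights $1,\dots,1,R\omega-(R-1)$, using $R$ edges. The new graph has $n=\Theta(m^{1/\beta})$ vertices and is $2$-degenerate. An original vertex $u$ now has eccentricity $R\,\ecc(u)+R-1$.

Up to additive terms, a subdivision vertex behaves as the head of its edge when used as a row, and as the tail when used as a column. The exceptions are pairs in order on one subdivided edge. They form a tame relation on which the distance is additive. So the dimension is at most an absolute constant $d_0$.

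A subgraph with $n'$ vertices contains at most $n'/(R-1)=O(n'^\beta)$ complete subdivided edges. Deleting their ends leaves a forest, and deleting one more vertex gives a balanced separator. We take $\cG_\beta$ to be the class of all subgraphs of graphs subdivided in this way.

\paragraph*{Runtime.}
By the isolation theorem of Valiant and Vazirani~\cite{VV}, appending at most $\nu+1$ random parity tests to a satisfiable program leaves exactly one satisfying assignment with probability $\Omega(1/\nu)$. An unsatisfiable program stays unsatisfiable, and the size stays $2^{o(\nu)}$.

Run $O(\nu)$ such trials. In each, build the graph and run the assumed algorithm, with its error reduced by repetition and with a cutoff at its time bound. Accept if some $\ecc(a_p)$ indicates a satisfying assignment. Trials with several satisfying assignments may violate the dimension bound, but they occur only when accepting is correct.

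The weights are $K^{O(k^2)}=n^{O(k)}$. Since the output has size $n$, we may assume $2\beta-\varepsilon\ge1$. The total time is then
\[
n^{2\beta-\varepsilon+o(1)}\le m^{2-\varepsilon+o(1)}=2^{((2-\varepsilon)(k+3)/(2k)+o(1))\nu}.
\]
For $k>12/\varepsilon$ this is $O(2^{(1-\varepsilon/4)\nu})$.
\end{proof}

\section{Conclusion}

We have improved the exponent for real-weighted eccentricities in graphs with sublinear separators and bounded generalized distance VC-dimension. We have also shown, conditionally, that the separators cannot be dropped and that the saving must vanish linearly as $\beta\to1$.

We have not determined the optimal dependence on $d$. In particular, we do not know whether a saving of order $\min\{1-\beta,1/d\}$ is possible. The lower bound concerns all eccentricities in directed graphs, and we have not computed the constant $d_0$. It leaves open the complexity of the diameter alone, of undirected graphs, and of small dimensions such as $d=4$.

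\end{document}
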